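\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{claim}[proposition]{Claim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\Gm}{Gm}
\newcommand{\restr}{\upharpoonright}
\newcommand{\subs}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}
\title[Coloring theorems and dense subalgebras]{Coloring theorems and dense
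subalgebras at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{square-brackets partition relations, J\'onsson cardinals, oscillation,
club-guessing, successor of singular cardinal}
\subjclass{03E02, 03E35, 03E55}

\begin{abstract}
We strengthen a coloring theorem of Eisworth and Shelah by showing that, at the
successor of any singular cardinal $\mu$, the set of realized colors can be made to
contain large subalgebras of a prescribed algebra. It follows that
$\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ holds unless $\mu$ is both a J\'onsson cardinal
and a limit of weakly inaccessible J\'onsson cardinals, and that it holds for
$\mu=\beth_\omega$. We also show that their question on nice club-guessing
sequences is independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}

Fix a singular cardinal $\mu$, and put $\kappa=\cf(\mu)$ and $\lambda=\mu^+$. It is an
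old problem whether ZFC proves $\lambda\nrightarrow[\lambda]^2_\lambda$, that is, whether
the pairs from $\lambda$ can be given $\lambda$ colors so that every unbounded set
sees all of them. It is not even known whether $\lambda$ can be a J\'onsson cardinal;
see~\cite{survey}. The partial results are best compared in the following terms.

\begin{definition}
A {\em block family} is a collection of $\lambda$ pairwise disjoint non-empty subsets of
$\lambda$, each of size less than $\kappa$. For a function $c$ on $[\lambda]^2$ and block
families $\cA$ and $\cB$, let $R_c(\cA,\cB)$ be the set of $\varsigma$ for which there are
$a\in\cA$ and $b\in\cB$ such that $a$ lies entirely below $b$ and $c$ has constant value
$\varsigma$ on $a\times b$.

Shelah's principle $\pr_1(\lambda,\lambda,\theta,\kappa)$ says that some
$c:[\lambda]^2\rightarrow\theta$ has $R_c(\cA,\cA)=\theta$ for all $\cA$. We write
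$\pr_1^\times(\lambda,\theta)$ for the stronger statement that some such $c$ has
$R_c(\cA,\cB)=\theta$ for all $\cA$ and $\cB$.
\end{definition}

The main theorem of Eisworth and Shelah~\cite[Theorem~4]{819} deals with
$\kappa=\aleph_0$. It provides a coloring for which the complement of $R_c(\cA,\cB)$ lies in
a club-guessing ideal $\id_p(\bar{C},\bar{I})$ whenever $\cB$ consists of singletons.
Eisworth~\cite{apal,idealized} later proved theorems of this shape for $R_c(\cA,\cA)$,
using other ideals; the case $\kappa>\aleph_0$ is in~\cite{nsbpr}. He also showed that
$\pr_1$ holds with $\lambda$ colors once it holds with $\theta$ colors for all
$\theta<\mu$~\cite{morecolors}. Rinot~\cite{rinot} proved that
$\pr_1(\lambda,\lambda,\lambda,\kappa)$ is equivalent to $\lambda\nrightarrow[\lambda]^2_\lambda$.

More is known about colorings of finite sets. Shelah proved that if $\lambda$ is J\'onsson
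then $\mu$ is a limit of regular J\'onsson cardinals~\cite[Chapter~II]{cardarith}, and
that $\beth_\omega^+$ is not J\'onsson~\cite{413}. Eisworth and Shelah~\cite{535}
transferred results of this kind to pairs, under the assumption that $\kappa$ is uncountable.

Our main result, Theorem~\ref{mainthm}, has no restriction on $\kappa$. Given any algebra
on $\lambda$, it produces a coloring of pairs such that each $R_c(\cA,\cB)$ contains
subalgebras that accumulate to every point in arbitrarily long initial segments of a club. This
yields the theorem of~\cite{819} with arbitrary blocks on both sides
(Corollary~\ref{idealcor}). It also yields $\pr_1^\times(\lambda,\lambda)$, with no
exceptional colors at all, in each of the following cases (Corollary~\ref{finalcor}):
\begin{enumerate}
\item $\mu$ is not a J\'onsson cardinal;
\item $\mu$ is not a limit of weakly inaccessible J\'onsson cardinals;
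\item $\mu$ is a strong limit, but not a limit of strongly inaccessible J\'onsson cardinals.
\end{enumerate}
In particular, ZFC proves $\pr_1(\beth_\omega^+,\beth_\omega^+,\beth_\omega^+,\aleph_0)$.
As far as we know, (1) is new in every cofinality. Cases (2) and (3) come from removing
the cofinality assumption from the main theorem of~\cite{535}, so their novelty lies
in the case $\kappa=\aleph_0$. We do not settle the problem for all $\mu$; the remaining
gap is described at the end of the paper.

It was observed in~\cite{819} that the countable cofinality case would be much simpler
if Question~2.4 of that paper had a positive answer. Theorem~\ref{nonice} shows that the
answer can be negative. That theorem is not used in the later sections.

We need a little notation. For $F$ defined on finite sets, put
$F\langle Y\rangle=\{F(u):u\in[Y]^{<\omega}\}$. A cardinal $\tau$ is {\em J\'onsson} if for every
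$F:[\tau]^{<\omega}\rightarrow\tau$ there is $Y\in[\tau]^\tau$ with $F\langle Y\rangle\neq\tau$.
For $\theta<\tau$, it is {\em $\theta$-Rowbottom} if for every $\sigma<\tau$ and
$F:[\tau]^{<\omega}\rightarrow\sigma$ there is $Y\in[\tau]^\tau$ with
$|F\langle Y\rangle|<\theta$. The second property implies the first.

From pcf theory we use only Shelah's theorem that scales
exist~\cite[Chapter~II]{cardarith}. Thus we fix an increasing sequence
$\langle\mu_i:i<\kappa\rangle$ of regular cardinals cofinal in $\mu$, with $\kappa<\mu_0$,
and a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal in
$\prod_{i<\kappa}\mu_i$ under eventual domination $<^*$. For $\alpha<\beta<\lambda$ let
\begin{equation}
\Gamma(\alpha,\beta)=\max\{i<\kappa: f_\beta(i)\leq f_\alpha(i)\}
\end{equation}
if the maximum exists, and $\Gamma(\alpha,\beta)=0$ otherwise. The next lemma is a form of
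Shelah's argument for $\pr_1(\lambda,\lambda,\kappa,\kappa)$ in the same chapter.

\begin{lemma}
\label{gammalemma}
For every block family $\cA$ there is an $\eta<\lambda$ with the following property. If
$b\subs\lambda\setminus\eta$ and $|b|<\kappa$, then for all sufficiently large $i<\kappa$
there is an $a\in\cA$ such that $a\subs\eta$ and $\Gamma$ has constant value $i$ on $a\times b$.
\end{lemma}
\begin{proof}
Let $g_a(i)=\min\{f_\alpha(i):\alpha\in a\}$. Since $\kappa$ is regular and $|a|<\kappa$,
every member of $\prod_{i<\kappa}\mu_i$ is $<^*g_a$ for some $a\in\cA$. Hence there is an
$i_0$ such that $\{g_a(i):a\in\cA\}$ is unbounded in $\mu_i$ for all $i\geq i_0$. For each
such $i$, let $\cA_i\subs\cA$ be a subfamily of size $\mu_i$ witnessing this. Define
\[
h(j)=\sup\{f_\alpha(j): i_0\leq i<j\text{ and }\alpha\in a\in\cA_i\}.
\]
Fewer than $\mu_j$ ordinals are involved, so $h(j)<\mu_j$. Choose $\eta$ above all members of
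all the $\cA_i$, with $h<^*f_\eta$.

Given $b$, let $i\geq i_0$ be so large that $h(j)<f_\beta(j)$ for all $j>i$ and $\beta\in b$.
Any $a\in\cA_i$ with $g_a(i)>\sup_{\beta\in b}f_\beta(i)$ is as required.
\end{proof}

\section{Club-guessing}

The guessing principle we need is a variant of Theorems~2 and~3 of~\cite{819}, and it is
proved by Shelah's method of dropping into a club and filling gaps. The guessed points
are not required to be cofinal in anything, and this lets one proof cover all cofinalities.

\begin{theorem}
\label{guess}
There are sets $e^i_\beta$, for $\beta<\lambda$ and $i<\kappa$, such that
\begin{enumerate}
\item $\beta\in e^i_\beta\subs\beta+1$ and $|e^i_\beta|\leq\mu_i$;
\item $\langle e^i_\beta:i<\kappa\rangle$ is $\subs$-increasing with union $\beta+1$;
\item if $\alpha\in e^i_\beta$, then $e^i_\alpha\subs e^i_\beta$;
\item for every club $E\subs\lambda$ there is a $\delta<\lambda$ such that, for every $i<\kappa$,
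the set $e^i_\delta\cap E$ contains an ordinal of cofinality greater than $\mu_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write each $\xi<\lambda$ as an increasing union of sets $y^i_\xi$ ($i<\kappa$) with
$|y^i_\xi|\leq\mu_i$, arranging that $y^i_\xi$ is unbounded in $\xi$ whenever $\xi$ is a limit
ordinal of cofinality at most $\mu_i$.

Assume the theorem fails. We choose clubs $E_\zeta$ by recursion on $\zeta<\kappa^+$. At stage
$\zeta$, let $e^i_\beta[\zeta]$ be the smallest set $e$ containing $\beta$ such that
\[
\xi\in e\Longrightarrow y^i_\xi\cup\{\sup(E_{\zeta'}\cap\xi):\zeta'<\zeta\}\subs e.
\]
These sets satisfy (1)--(3), so there is a club $E_\zeta$ for which they fail~(4). Note that
$e^i_\beta[\zeta]$ grows with $\zeta$.

Let $E=\bigcap_{\zeta<\kappa^+}E_\zeta$, and take $\delta$ with $|E\cap\delta|=\mu$. For each
$i<\kappa$, pick $\epsilon_i\in E\cap\delta$ outside $\bigcup_{\zeta<\kappa^+}e^i_\delta[\zeta]$.
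The ordinal $\min(e^i_\delta[\zeta]\setminus\epsilon_i)$ is non-increasing in $\zeta$, so it changes
only finitely often. Hence there is a $\zeta$ such that, for every $i$, it has the same
value $\gamma_i>\epsilon_i$ at $\zeta$ and at $\zeta+1$.

The ordinal $\sup(E_\zeta\cap\gamma_i)$ belongs to $e^i_\delta[\zeta+1]\cap[\epsilon_i,\gamma_i]$,
so it equals $\gamma_i$. Thus $\gamma_i$ is a limit ordinal in $E_\zeta$. The set $y^i_{\gamma_i}$
misses $[\epsilon_i,\gamma_i)$, so $\cf(\gamma_i)>\mu_i$. This contradicts the choice of $E_\zeta$.
\end{proof}

Suppose for the rest of this section that $\kappa=\aleph_0$. Call $C$ a {\em steep ladder} on
$\delta$ if it is a cofinal subset of $\delta$ of order-type $\omega$ and the cofinalities
of its elements converge to $\mu$. The {\em nice club-guessing sequences} of~\cite{819}
are systems of steep ladders $C_\delta$ such that every club contains $C_\delta$ for
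stationarily many $\delta$. Question~2.4 of~\cite{819} asks whether every stationary
$S\subs\{\delta<\lambda:\cf(\delta)=\aleph_0\}$ carries one. As noted there, $\diamondsuit(S)$ suffices,
so the answer is positive in $L$.

\begin{theorem}
\label{nonice}
Suppose $\mu$ is a strong limit of countable cofinality, $2^\mu=\lambda$, and
$2^\lambda=\lambda^+$. In a cofinality-preserving forcing extension there is a stationary
$S\subs\{\delta<\lambda:\cf(\delta)=\aleph_0\}$ such that, for every system
$\langle C_\delta:\delta\in S'\rangle$ of steep ladders with $S'\subs S$, some club contains
none of the $C_\delta$.
\end{theorem}

The proof uses trees of conditions, a device from Shelah's work on uniformization
(see for example~\cite{667}). The point to watch is the order in which the branches are treated.

\begin{proof}
We define an iteration $\langle\bP_\xi,\dot\bQ_\xi:\xi<\lambda^+\rangle$ whose conditions have
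domains of size at most $\mu$. The poset $\bQ_0$ consists of the functions from some
$h+1<\lambda$ into $2$ that take the value $1$ only at ordinals of countable cofinality. It adds
the characteristic function of $S$. For $\xi>0$, bookkeeping gives a $\bP_\xi$-name for a system
of steep ladders $C^\xi_\delta$ indexed by a subset of $S$. Then $\dot\bQ_\xi$ consists of the closed
bounded subsets of $\lambda$ containing no $C^\xi_\delta$, ordered by end-extension. Adding one
point on top of such a set always gives another.

A condition $p$ is {\em flat}, of height $\hgt(p)=h$, if $\dom(p(0))=h+1$ and every other $p(\xi)$
is the canonical name of a closed subset of $h+1$. For flat conditions, $q\prec p$ means that
$q\leq p$, $\hgt(q)>\hgt(p)$, and $q(\xi)\cap(\hgt(p)+1)=p(\xi)$ for all non-zero $\xi\in\dom(p)$.

A $\prec$-decreasing sequence of limit length less than $\lambda$ has a {\em canonical bound}.
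If $h$ is the supremum of the heights, we take the union at coordinate $0$ and give $h$
the value $0$. At the other coordinates we take the closure of the union, which adds at most the
point $h$. This is a flat condition, by induction on the coordinate: since $h\notin S$, a
ladder contained in one of the new sets would be contained in an earlier one.

Next we check that flat conditions of arbitrarily large height are dense in each $\bP_\xi$, for
$1\leq\xi\leq\lambda^+$. Suppose this holds for $\bP_\xi$. Then a flat $p$ has a $\prec$-extension in any
dense open set, obtained by first adding $\hgt(p)+1$ to each non-zero coordinate in its domain. Taking canonical
bounds, we see that $\bP_\xi$ adds no $\mu$-sequences of ordinals. This gives the successor step, since the
last coordinate can be decided. If $\xi$ is a limit of cofinality less than $\lambda$ and $p\in\bP_\xi$, take a
continuous cofinal sequence of ordinals $\xi_j<\xi$. In the same way, build a $\prec$-decreasing sequence of flat
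$q_j\in\bP_{\xi_j}$ with $q_j\leq p\restr\xi_j$, and take its canonical bound. At other limits the domain of $p$ is bounded.

Since $\lambda^\mu=\lambda$, a $\Delta$-system argument with flat conditions gives the $\lambda^+$-chain
condition. So cofinalities are preserved and, as $2^\lambda=\lambda^+$, the bookkeeping can list every
ladder system of the final model. It remains to prove that $S$ is stationary. Fix a flat $p$ and a name $\dot E$ for a club.

\medskip
\noindent{\sf Trees.}
Let $w\subs\lambda^+\setminus\{0\}$ have size less than $\mu$. A {\em $w$-tree} is a family
$\langle p_t:t\in{}^w2\rangle$ of flat conditions, with domains containing $w$, such that
$p_s\restr\xi=p_t\restr\xi$ whenever $s\restr\xi=t\restr\xi$. All of its members have the same height.

To {\em treat} $t$, choose $q\prec p_t$ forcing some ordinal in $(\hgt(p_t),\hgt(q)]$ into $\dot E$, and
replace each $p_s$ by
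\[
(q\restr\Delta)\cup(p_s\restr[\Delta,\lambda^+)).
\]
Here $\Delta$ is the first place where $s$ and $t$ differ, and $\Delta=\lambda^+$ if $s=t$. The result is a
$w$-tree whose members are $\prec$-below the old ones. For $\xi\in w$, the set $p_s(\xi)$ changes only if $s(\xi)=t(\xi)$.

\medskip
\noindent{\sf The construction.}
We choose sets $w_0\subs w_1\subs\cdots$ and $w_n$-trees $\langle p^n_t:t\in{}^{w_n}2\rangle$, of height $h_n$.
Stage $n$ starts from the conditions $p^{n-1}_{t\restr w_{n-1}}$ (from $p$, if $n=0$), with the empty set
placed at any missing coordinates of $w_n$. We then treat all $t\in{}^{w_n}2$ in turn, taking canonical bounds at
limit steps. There are fewer than $\mu$ steps because $\mu$ is a strong limit. By bookkeeping we
arrange that $w=\bigcup_n w_n$ contains every non-zero coordinate ever used.

The order of treatment is as follows. Fix a well-ordering of each ${}^{w_m}2$, and order ${}^{w_n}2$ by comparing the finite
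sequences $(t\restr w_0,\dots,t\restr w_n)$ lexicographically. This is a well-ordering, and for $m\leq n$ the
functions with a given restriction to $w_m$ form an interval.

Let $\delta=\sup_n h_n$. For $t\in{}^w2$ write $p^n_t$ for $p^n_{t\restr w_n}$, and for $\xi\in w$ put
$d_t(\xi)=\bigcup_n p^n_t(\xi)$. This set depends only on $t\restr(\xi+1)$.

\begin{claim}
\label{twooptions}
If $\xi\in w_m$ and $s(\xi)\neq s'(\xi)$, then every $x\in d_s(\xi)\cap d_{s'}(\xi)$ above $h_m$ has cofinality
at most $2^{|w_m|}$.
\end{claim}
\begin{proof}
Consider the step, in some stage $n>m$, at which the height first becomes at least $x$. The ordinal $x$ must
enter both sets at that step. A single treatment changes at most one of them, so this is a limit step, $x$ is its height, and
both sets grew cofinally often before it. Thus $t(\xi)$ took both values cofinally often among the $t$ treated
before this step. But $t(\xi)$ is constant on each of $2^{|w_m|}$ intervals covering the stage, and the bound follows.
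\end{proof}

We now define a condition $q$ with domain $\{0\}\cup w$, together with $\bP_\xi$-names $\dot t(\xi)$ for $\xi\in w$.
Let $q(0)$ be the union of the zeroth coordinates, with the value $1$ at $\delta$. Suppose we have reached $\xi\in w$.
The sequence $\dot t\restr\xi$ is forced to lie in the ground model, and it leaves two candidates for $d_{\dot t}(\xi)$.
By Claim~\ref{twooptions}, no steep ladder on $\delta$ is contained in both. Let $\dot t(\xi)$ select a candidate that does not
contain $C^\xi_\delta$ (either one, if that ladder is undefined), and let $q(\xi)$ name $d_{\dot t}(\xi)\cup\{\delta\}$.

By induction on $\xi$, any extension of $q\restr\xi$ that decides $\dot t\restr\xi$ to be $t\restr\xi$ also extends
$p^n_t\restr\xi$ for every $n$. So $q\restr\xi$ forces that $q(\xi)$ contains no $C^\xi_{\delta'}$ with $\delta'<\delta$,
as such a ladder would lie in some $p^n_t(\xi)$. Hence $q(\xi)$ is a legitimate coordinate, and the induction continues.
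Finally, an extension of $q$ deciding $\dot t=t$ lies below $p$ and below every $p^n_t$. It therefore forces $\delta\in S\cap\dot E$.
\end{proof}

This does not decide whether the set of {\em all} ordinals of countable cofinality below $\lambda$ must carry a nice sequence.

\section{Dense sets and crossings}

The cofinality $\kappa$ is again arbitrary. Fix sets $e^i_\beta$ as in Theorem~\ref{guess}, and define
\begin{equation}
\up_i(\xi,\beta)=\min(e^i_\beta\setminus\xi)
\end{equation}
for $\xi\leq\beta$, with value $0$ when $\xi>\beta$. If $\epsilon\leq\beta$ and $\cf(\epsilon)>\mu_i$, then
$e^i_\beta\cap\epsilon$ is bounded in $\epsilon$. Consequently
\begin{equation}
\label{constant}
\up_i(\xi,\beta)=\up_i(\epsilon,\beta)\quad\text{for all sufficiently large }\xi<\epsilon.
\end{equation}

\begin{definition}
Let $E\subs\lambda$ be club and let $\gamma<\lambda$.
\begin{enumerate}
\item A set $X\subs\lambda$ is {\em $(E,\gamma)$-dense} if $\gamma\in X$ and $\sup(X\cap\epsilon)=\epsilon$ for
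every $\epsilon\in E\cap\gamma$.
\item $G(\gamma,E)=\{\gamma\}\cup\{\up_i(\epsilon,\gamma): i<\kappa,\ \epsilon\in E\cap\gamma,\ \cf(\epsilon)>\mu_i\}$.
\item $E^*$ is the set of non-zero $\epsilon<\lambda$ such that for every $\zeta<\epsilon$ there is a $\xi<\epsilon$
with $|E\cap(\zeta,\xi)|=\mu$.
\end{enumerate}
\end{definition}

The set $E^*$ is a club contained in $E$. Since $E$ is closed, an interval containing $\mu$ points of $E$ contains
points of $E$ of every infinite regular cofinality below~$\mu$.

\begin{lemma}
\label{denselemma}
The set $G(\gamma,E)$ is $(E^*,\gamma)$-dense. It is contained in every $(E,\gamma)$-dense set that is closed under
the functions $\up_i$.
\end{lemma}
\begin{proof}
Let $\zeta<\epsilon\in E^*\cap\gamma$. Choose $\xi<\epsilon$ with $|E\cap(\zeta,\xi)|=\mu$, then $i$ with
$\xi\in e^i_\gamma$, and then $\epsilon'\in E\cap(\zeta,\xi)$ of cofinality greater than $\mu_i$. We get
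$\zeta<\up_i(\epsilon',\gamma)\leq\xi$, which proves the first assertion. The second follows from~(\ref{constant}).
\end{proof}

Given a block family $\cA$, take a continuous increasing chain $\langle M_\xi:\xi<\lambda\rangle$ of elementary
submodels of a large $H(\chi)$, each of size $\mu$. We require that $\mu+1\subs M_0$ and that $\cA$, the scale,
and $\langle e^i_\beta:\beta<\lambda,\ i<\kappa\rangle$ belong to $M_0$. The club
\[
D=\{\delta<\lambda:M_\delta\cap\lambda=\delta\}
\]
will be called {\em a club for $\cA$}. The next proposition lets us steer the sets $e^m_\alpha$ through finitely
many prescribed intervals. It adapts the oscillation method of Todor\v{c}evi\'c~\cite{minimal}, as used in~\cite{535}.

\begin{proposition}
\label{crossing}
Let $D$ be a club for $\cA$. Suppose $k\geq1$, the ordinals $\delta_1<\dots<\delta_k$ are in $D$, and
$\eta_\ell<\delta_\ell$ for $1\leq\ell\leq k$. Let $b\subs\lambda\setminus\delta_k$ have size less than $\kappa$.
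Then there is an $m<\kappa$ such that, for all sufficiently large $i<\kappa$, some $a\in\cA$ satisfies the following:
\begin{enumerate}
\item $a\subs(\eta_k,\delta_k)$, and $\Gamma$ has constant value $i$ on $a\times b$;
\item for each $\alpha\in a$, the set $e^m_\alpha$ meets every interval $(\eta_\ell,\delta_\ell)$, and
\[
e^m_\alpha\subs\min(D)\cup\bigcup_{1\leq\ell\leq k}(\eta_\ell,\delta_\ell).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Say that $a$ {\em fits} $(m,x_0,y_1,x_1,\dots,y_{k-1},x_{k-1},y_k)$ if $a\subs(y_k,\lambda)$ and, for each
$\alpha\in a$, the set $e^m_\alpha$ meets $(y_\ell,x_\ell)$ for $1\leq\ell<k$ and is contained in
\[
x_0\cup\bigcup_{1\leq\ell<k}(y_\ell,x_\ell)\cup(y_k,\lambda).
\]
We first prove, with $m$ ranging over $\kappa$ and the other ordinals over $\lambda$, that
\begin{equation}
\label{string}
\exists m\,\exists x_0\,\forall y_1\,\exists x_1\cdots\forall y_{k-1}\,\exists x_{k-1}\,\forall y_k\,
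(\exists a\in\cA)\,[a\text{ fits}].
\end{equation}

Choose $\xi_0<\dots<\xi_k$ with $|D\cap(\xi_{\ell-1},\xi_\ell)|=\mu$ for $1\leq\ell\leq k$, and choose $a\in\cA$
above $\xi_k$. Since $|a|<\kappa$, there is an $m$ such that $e^m_\alpha$ contains all the $\xi_\ell$ for every
$\alpha\in a$. Pick $\epsilon_\ell\in D\cap(\xi_{\ell-1},\xi_\ell)$ of cofinality greater than $\mu_m$. The set
$u=\bigcup_{\alpha\in a}e^m_\alpha$ has size at most $\mu_m$, so
\[
x_\ell:=\sup(u\cap\epsilon_{\ell+1})+1<\epsilon_{\ell+1}\qquad(0\leq\ell<k).
\]
With these $m$ and $x_\ell$, the block $a$ fits for {\em every} choice of $y_1<\epsilon_1,\dots,y_k<\epsilon_k$.

We claim that the part of~(\ref{string}) beginning with $\forall y_\ell$ holds for $m,x_0,\dots,x_{\ell-1}$ and any
$y_1<\epsilon_1,\dots,y_{\ell-1}<\epsilon_{\ell-1}$. Argue by downward induction on $\ell$. The parameters
belong to $M_{\epsilon_\ell}$, so if the statement failed there would be a counterexample $y_\ell<\epsilon_\ell$.
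This is ruled out by $a$ when $\ell=k$, and by $x_\ell$ and the induction hypothesis when $\ell<k$.
The case $\ell=1$ gives~(\ref{string}).

Now choose new witnesses for~(\ref{string}). Take $m$ and $x_0$ in $M_0$, so that $x_0<\min(D)$. For
$1\leq\ell<k$, put $y_\ell=\eta_\ell$ and take $x_\ell$ in $M_{\delta_\ell}$, so that $x_\ell<\delta_\ell$. Let
$\cA'$ consist of the members of $\cA$ that fit with $y_k=\eta_k$. Since $y_k$ is universally quantified,
$\cA'$ has members above any bound, so it is a block family. It belongs to $M_{\delta_k}$, and hence the ordinal
$\eta$ given for $\cA'$ by Lemma~\ref{gammalemma} can be taken below $\delta_k$. That lemma now supplies the required blocks.
\end{proof}

\section{The main theorem}

An {\em algebra} will mean a set $\cF$ of at most $\kappa$ finitary functions on $\lambda$, and a {\em subalgebra} is a
subset of $\lambda$ closed under these functions. We always include the functions $\up_i$ in $\cF$, and we extend partial
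functions by the value $0$. A {\em term} is a composition of members of $\cF$ and projections.

Fix an algebra $\cF$. A {\em code} is a tuple $(j,m,n,k,t)$ in which $j,m,n<\kappa$, $1\leq k<\omega$, and $t$ is a
term with $k+1$ arguments. There are $\kappa$ codes. List them in a sequence of length $\kappa$ in which each occurs
unboundedly often.

\begin{definition}
\label{colordef}
Given $\alpha<\beta<\lambda$, let $(j,m,n,k,t)$ be the code with index $\Gamma(\alpha,\beta)$. Put
\begin{equation}
\gamma=\up_j(\alpha,\beta)\qquad\text{and}\qquad W=\{\up_n(\xi,\gamma):\xi\in e^m_\alpha\}.
\end{equation}
If $W$ has a final segment consisting of $k$ ordinals $\rho_1<\dots<\rho_k$, let
\begin{equation}
c(\alpha,\beta)=t(\gamma,\rho_1,\dots,\rho_k).
\end{equation}
Otherwise let $c(\alpha,\beta)=0$.
\end{definition}

Informally, we take one step from $\beta$ toward $\alpha$ and land at $\gamma$. We then note the last $k$ gaps of
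$e^n_\gamma$ visited by $e^m_\alpha$, and feed their upper ends to a term. The idea of reading off the last few
gaps comes from~\cite{535}, where they are gaps of one ladder on $\gamma$. Here $n$ may be much larger than $j$, and
the sets $e^n_\gamma$ exhaust $\gamma$. That freedom is the source of the density in the following theorem.

\begin{theorem}
\label{mainthm}
Let $\lambda$ be the successor of a singular cardinal, let $\cF$ be an algebra, and let $c$ be as in
Definition~\ref{colordef}. For any block families $\cA$ and $\cB$ there is a club $E\subs\lambda$ such that, for
unboundedly many $\gamma<\lambda$, the set $R_c(\cA,\cB)$ contains an $(E,\gamma)$-dense subalgebra.
\end{theorem}
\begin{proof}
Let $D$ be a club for $\cA$, and put $E=(D^*)^*$. Apply Theorem~\ref{guess}(4) to an arbitrary final segment of $D^*$, obtaining $\delta$.
Choose $b\in\cB$ above $\delta$, and $j<\kappa$ such that $\delta\in e^j_\beta$ for all $\beta\in b$. Our final segment of $D^*$
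has a member $\gamma\in e^j_\delta$ with $\cf(\gamma)>\mu_j$. By Theorem~\ref{guess}(3), $\gamma$ belongs to $e^j_\beta$ for
every $\beta\in b$. The union of these sets has size at most $\mu_j$, so there is a $\gamma^-<\gamma$ such that
\begin{equation}
\label{funnel}
\up_j(\alpha,\beta)=\gamma\quad\text{whenever $\gamma^-<\alpha<\gamma$ and $\beta\in b$.}
\end{equation}

Let $X$ be the subalgebra generated by $G(\gamma,D^*)$. It is $(E,\gamma)$-dense by Lemma~\ref{denselemma}. Since
$\gamma$ can be made arbitrarily large, it is enough to show $X\subs R_c(\cA,\cB)$.

Fix $\varsigma\in X$. For some $k\geq 1$ and some term $t_0$ we have
\[
\varsigma=t_0\bigl(\gamma,\up_{i_1}(\epsilon_1,\gamma),\dots,\up_{i_{k-1}}(\epsilon_{k-1},\gamma)\bigr),
\]
where $\epsilon_1\leq\dots\leq\epsilon_{k-1}$ lie in $D^*\cap\gamma$ and $\cf(\epsilon_\ell)>\mu_{i_\ell}$.
Put $\epsilon_k=\gamma$. Using~(\ref{constant}) and the definition of $D^*$, choose in turn
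\[
\zeta_1<\xi_1<\zeta_2<\xi_2<\dots<\zeta_k<\xi_k
\]
so that
\begin{itemize}
\item $\xi_\ell<\epsilon_\ell$ and $|D\cap(\zeta_\ell,\xi_\ell)|=\mu$ for $1\leq\ell\leq k$;
\item $\up_{i_\ell}(\cdot,\gamma)$ is constant on $(\zeta_\ell,\epsilon_\ell]$ for $1\leq\ell<k$;
\item $\gamma^-\leq\zeta_k$.
\end{itemize}
Next choose $n$ such that $e^n_\gamma$ contains every $\xi_\ell$. After that, choose
$\delta_\ell\in D\cap(\zeta_\ell,\xi_\ell)$ of cofinality greater than $\mu_n$, and define
\[
\rho_\ell=\up_n(\delta_\ell,\gamma),\qquad \eta_\ell=\max\{\zeta_\ell,\sup(e^n_\gamma\cap\delta_\ell)\}.
\]
Then $\zeta_\ell\leq\eta_\ell<\delta_\ell\leq\rho_\ell\leq\xi_\ell$, so $\rho_1<\dots<\rho_k$, and
\begin{equation}
\label{gap}
\up_n(\xi,\gamma)=\rho_\ell\quad\text{for all }\xi\in(\eta_\ell,\delta_\ell).
\end{equation}
For $\ell<k$ we also have $\up_{i_\ell}(\rho_\ell,\gamma)=\up_{i_\ell}(\epsilon_\ell,\gamma)$. As the functions
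$\up_i$ belong to $\cF$, there is a term $t$ with $\varsigma=t(\gamma,\rho_1,\dots,\rho_k)$.

Apply Proposition~\ref{crossing} to the $\delta_\ell$, the $\eta_\ell$, and $b$, obtaining $m$. Choose a sufficiently
large index $i$ of the code $(j,m,n,k,t)$, and let $a\in\cA$ be the corresponding block. It lies below $\gamma$, and hence below $b$.

Let $\alpha\in a$ and $\beta\in b$. Since $\Gamma(\alpha,\beta)=i$, the computation of $c(\alpha,\beta)$ uses our code.
Since $\gamma^-\leq\eta_k<\alpha<\gamma$, its first step lands at $\gamma$ by~(\ref{funnel}). By~(\ref{gap}), the points of
$e^m_\alpha$ in the intervals $(\eta_\ell,\delta_\ell)$ contribute exactly $\rho_1,\dots,\rho_k$ to $W$. All its other points
lie below $\min(D)\leq\delta_1$, and so contribute nothing larger than $\rho_1$. Therefore
\[
c(\alpha,\beta)=t(\gamma,\rho_1,\dots,\rho_k)=\varsigma.\qedhere
\]
\end{proof}

The bound on the size of blocks cannot be relaxed in general. Rinot and Zhang~\cite{rz} showed that
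$\pr_1(\lambda,\lambda,2,\kappa^+)$ fails when $\mu$ is a limit of strongly compact cardinals.

\section{Conclusions}

We first recover the theorems about club-guessing ideals, in a rectangular form.

\begin{corollary}
\label{idealcor}
For $\delta<\lambda$ and $i<\kappa$, let $z_{\delta,i}\subs\lambda$ have size at most $\nu_i$, where $\nu_i<\mu$.
There is a coloring $c$ such that for all block families $\cA$ and $\cB$ there is a club $E$ with the following property.
For every $\delta$ there is a $\nu<\mu$ such that, for all $i<\kappa$,
\[
\{\epsilon\in E\cap z_{\delta,i}:\cf(\epsilon)>\max\{\nu,\nu_i\}\}\subs R_c(\cA,\cB).
\]
\end{corollary}
\begin{proof}
Let $Z^{j,i}_\gamma=\bigcup\{z_{\delta,i}:\delta\in e^j_\gamma\}$. Apply Theorem~\ref{mainthm} to an algebra containing
the functions $(\xi,\gamma)\mapsto\min(Z^{j,i}_\gamma\setminus\xi)$. Given $\delta$, take an $(E,\gamma)$-dense
subalgebra $X\subs R_c(\cA,\cB)$ with $\gamma$ above $\delta$ and above all the $z_{\delta,i}$. Choose $j$ with
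$\delta\in e^j_\gamma$, and put $\nu=\mu_j$. If $\epsilon$ is in the displayed set, then
$Z^{j,i}_\gamma\cap\epsilon$ is bounded in $\epsilon$. So $\epsilon=\min(Z^{j,i}_\gamma\setminus\xi)$ for some
$\xi\in X$, and $\epsilon\in X$.
\end{proof}

For a well-formed pair $(\bar{C},\bar{I})$, in the notation of~\cite{819}, take $z_{\delta,n}=C_\delta\cap I_\delta(n)$ and
$\nu_n=f_{\bar{C}}(n)$. The corollary gives $\lambda\setminus R_c(\cA,\cB)\in\id_p(\bar{C},\bar{I})$ for all $\cA$ and $\cB$.
Theorem~4 of~\cite{819} is the case where $\cB$ consists of singletons. The coloring theorem for the ideal of~\cite{idealized}
follows in the same way, using the sets called $C_\delta[m]$ there.

To remove the exceptional colors, we ask when a dense subalgebra is forced to contain an initial segment of $\mu$.

\begin{definition}
An algebra {\em secures} the infinite cardinal $\theta\leq\mu$ if for every club $E$, and all sufficiently large
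$\gamma<\lambda$, every $(E,\gamma)$-dense subalgebra $X$ satisfies $\theta\subs X$. A club for which this fails is a
{\em witness against} the algebra. We call $\theta$ {\em secure} if some algebra secures it.
\end{definition}

Any club contained in a witness is again a witness. Taking unions of algebras shows that a supremum of at most $\kappa$
secure cardinals is secure.

\begin{lemma}
\label{securelemma}
If $\theta$ is secure, then $\pr_1^\times(\lambda,\theta)$ holds. If every infinite $\theta<\mu$ is secure, then
$\pr_1^\times(\lambda,\lambda)$ holds.
\end{lemma}
\begin{proof}
The first assertion follows from Theorem~\ref{mainthm}, after changing colors outside $\theta$ to $0$. In the second case $\mu$
is secure. To an algebra securing $\mu$, add a function $\psi$ such that $\psi(\gamma,\cdot)$ maps $\mu$ onto $\gamma$ for
$0<\gamma<\lambda$. For large $\gamma$, the subalgebras in Theorem~\ref{mainthm} then contain every ordinal below $\gamma$.
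\end{proof}

\begin{lemma}
\label{common}
Fix $\theta$, and let $\rho$ be regular with $\kappa<\rho<\mu$. Suppose $E_\zeta$ is a witness against $\cF_\zeta$ for each
$\zeta<\rho$. Then for every club $E$ and every $\nu<\mu$ there are a $\gamma\in E$ with $\cf(\gamma)>\nu$ and an unbounded
$Z\subs\rho$ such that, for each $\zeta\in Z$, the algebra $\cF_\zeta$ has an $(E_\zeta,\gamma)$-dense subalgebra $X_\zeta$ with
$\theta\nsubseteq X_\zeta$.
\end{lemma}
\begin{proof}
Theorem~\ref{guess} gives a $\delta$ and ordinals $\gamma_i\in e^i_\delta\cap E\cap\bigcap_{\zeta<\rho}E_\zeta$ with
$\cf(\gamma_i)>\mu_i$. For each $\zeta$, choose $\beta_\zeta>\delta$ and an $(E_\zeta,\beta_\zeta)$-dense subalgebra $X_\zeta$ of
$\cF_\zeta$ with $\theta\nsubseteq X_\zeta$. Since $\rho>\kappa$, there is an $i$ with $\mu_i\geq\nu$ for which
$Z=\{\zeta:\delta\in e^i_{\beta_\zeta}\}$ is unbounded. For $\zeta\in Z$ we have
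$\gamma_i=\up_i(\gamma_i,\beta_\zeta)\in X_\zeta$ by Lemma~\ref{denselemma}. Take $\gamma=\gamma_i$.
\end{proof}

We also need Shelah's J\'onsson game $\Gm(\tau,\theta,\rho)$; see~\cite{413,535}. It has $\rho$ rounds. In round $\zeta$,
Player~I names a function $F_\zeta:[\tau]^{<\omega}\rightarrow\theta$. Player~II must answer with a set
$Y_\zeta\in[\tau]^\tau$, contained in all her earlier answers, such that $F_\zeta\langle Y_\zeta\rangle\neq\theta$. She loses
exactly when at some round she has no answer. The {\em current set} is the intersection of her answers so far.
The game can equally be played on any set of size $\tau$. The next lemma is in the spirit of the analysis of this game
in~\cite[Section~2]{413} and~\cite[Section~1]{535}.

\begin{lemma}
\label{gamelemma}
Let $\theta\leq\sigma$ be infinite. Suppose $\tau$ is the least cardinal $\geq\theta$ for which Player~I has no winning strategy in
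$\Gm(\tau,\theta,\sigma^+)$. Then $\tau>\sigma$, and $\tau$ is weakly inaccessible and $\theta$-Rowbottom. If
$2^{<\theta}\leq\sigma$, then $\tau$ is strongly inaccessible.
\end{lemma}
\begin{proof}
If $\tau\leq\sigma$, Player~I wins by always mapping the singletons of the current set onto $\theta$, since the current set cannot shrink
$\sigma^+$ times. So $\tau>\sigma$. The main step is the following.

\begin{quote}
$(\dagger)$ Let $\nu<\tau$ and $h:[\tau]^{<\omega}\rightarrow\nu$. From any position, in fewer than $\sigma^+$ rounds,
Player~I can either win or reach a current set $Y$ with $|h\langle Y\rangle|<\theta$.
\end{quote}

Suppose that $Z=h\langle Y\rangle$ has size at least $\theta$, where $Y$ is the current set. By minimality, Player~I has a winning strategy in the game on $Z$.
When it calls for $F$, he plays an $F'$ such that
\[
F\langle h\langle Y'\rangle\rangle\subs F'\langle Y'\rangle\quad\text{for all }Y'\in[Y]^\tau.
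\]
To get $F'$, let $F'(u)=F(\{h(u_1),\dots,h(u_r)\})$, where the number $|u|$ codes the positions of the subsets
$u_1,\dots,u_r$ in the increasing enumeration of $u$, and every pattern has infinitely many codes.
An answer $Y'$ to $F'$ then gives an answer $h\langle Y'\rangle$ to $F$ that is legal except possibly for its size. So
in fewer than $\sigma^+$ rounds either Player~II loses or $|h\langle Y'\rangle|<|Z|$. In the latter case Player~I starts again. The size can drop only
finitely often, which proves~$(\dagger)$.

An $h$ witnessing that $\tau$ is not $\theta$-Rowbottom would now give Player~I a winning strategy. So $\tau$ is $\theta$-Rowbottom.

Suppose $\tau$ is singular, with increasing cofinal sequence $\langle\tau_\ell:\ell<\cf(\tau)\rangle$. Coloring $\xi$ by the least $\ell$ with
$\xi<\tau_\ell$ shows that $\cf(\tau)<\theta$. Player~I can use $(\dagger)$ once for each $\ell$ to arrange
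$|Y\cap\tau_\ell|<\theta$. After fewer than $\sigma^+$ rounds the current set has size at most $\theta$, and he wins. So $\tau$ is regular.

If $\tau=\nu^+$, color $\xi<\eta$ by the image of $\xi$ under a fixed injection of $\eta$ into $\nu$. Every set of size $\tau$ then
gets $\nu\geq\theta$ colors, which is impossible. Finally, suppose $\tau\leq2^\nu$ with $\nu<\tau$. Identify the elements of $\tau$ with distinct
functions in ${}^\nu2$, and color a pair by its first difference. A set with fewer than $\theta$ colors has size at most $2^{<\theta}$,
so $\sigma<\tau\leq 2^{<\theta}$.
\end{proof}

\begin{theorem}
\label{structure}
Suppose the infinite cardinal $\theta<\mu$ is not secure; for example, suppose $\pr_1(\lambda,\lambda,\theta,\kappa)$ fails.
\begin{enumerate}
\item For all $\sigma<\mu$, $\xi<\lambda$, and $F:[\lambda]^{<\omega}\rightarrow\sigma$, there is an $X\subs\lambda$ of
order-type at least $\xi$ with $|X\cap\mu|=\mu$ and $|F\langle X\rangle|<\theta$. In particular, $\mu$ is $\theta$-Rowbottom.
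\item For every $\rho<\mu$ there are arbitrarily large regular $\tau<\mu$ such that Player~I has no winning strategy in
$\Gm(\tau,\theta,\rho)$.
\item $\mu$ is a limit of weakly inaccessible $\theta$-Rowbottom cardinals. If $2^{<\theta}<\mu$, these can be taken strongly inaccessible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume $\sigma\geq\kappa$. Let $\cF$ contain the restrictions of $F$ to each arity, and a function $\pi$ such that
$\pi(\gamma,\cdot)$ injects $\gamma$ into $\mu$. Let $H(\gamma,E)$ be the $\cF$-subalgebra generated by $G(\gamma,E)$. It can only shrink when $E$ shrinks.

We define clubs $E_\zeta$ for $\zeta<\sigma^+$. At stage $\zeta$ put $D_\zeta=\bigcap_{\zeta'<\zeta}E_{\zeta'}$, with $D_0=\lambda$.
Choose $g_\zeta$ so that $g_\zeta(\gamma,\cdot)$ maps $H(\gamma,D_\zeta)\cap\sigma$ onto $\theta$ whenever that set has size at
least $\theta$. Let $E_\zeta\subs D_\zeta$ be a witness against $\cF_\zeta=\cF\cup\{g_\zeta\}$.

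Put $E=\bigcap_{\zeta<\sigma^+}E_\zeta$. Lemma~\ref{common} gives arbitrarily large $\gamma$, each with its $Z$ and $X_\zeta$.
We claim that $|H(\gamma,E)\cap\sigma|<\theta$ for such $\gamma$. Suppose not, and let $\zeta\in Z$. Since $X_\zeta$ is closed under
$g_\zeta(\gamma,\cdot)$ and $\theta\nsubseteq X_\zeta$, we have $H(\gamma,D_\zeta)\cap\sigma\nsubseteq X_\zeta$. On the other hand,
Lemma~\ref{denselemma} gives
\[
H(\gamma,D_{\zeta+1})=H(\gamma,E_\zeta)\subs X_\zeta.
\]
So the decreasing sequence of sets $H(\gamma,D_\zeta)\cap\sigma$ drops $\sigma^+$ times, which is absurd.

Let $X=H(\gamma,E)$. Then $F\langle X\rangle\subs X\cap\sigma$ has size less than $\theta$. Since $X$ is $(E^*,\gamma)$-dense, for
large $\gamma$ the set $X\cap\gamma$ has order-type at least $\max\{\xi,\mu\}$. Applying $\pi(\gamma,\cdot)$ shows that $|X\cap\mu|=\mu$.

(2) We follow the plan of~\cite[Section~2]{535}. A longer game only helps Player~I, so we may assume $\rho$ is regular and greater than $\kappa$.
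Suppose he has a winning strategy for every regular $\tau\in(\nu,\mu)$, where $\nu<\mu$ is infinite. For each $\gamma<\lambda$ with
$\cf(\gamma)>\nu$, fix a cofinal $L_\gamma\subs\gamma$ of order-type $\cf(\gamma)$ and a winning strategy for the game on $L_\gamma$. For a club $E$, let
\[
Y(\gamma,E)=\{\min(L_\gamma\setminus\epsilon):\epsilon\in E\cap\gamma,\ \cf(\epsilon)>\cf(\gamma)\}.
\]
If $\gamma\in E^*$, this set is unbounded in $L_\gamma$. As in Lemma~\ref{denselemma}, it is contained in every $(E,\gamma)$-dense set
that is closed under the function $(\xi,\gamma)\mapsto\min(L_\gamma\setminus\xi)$.

In $\rho$ stages we build, for all these $\gamma$ at once, partial plays in which Player~I follows his strategy. At stage $\zeta$, let
$F^\zeta_\gamma$ be his next move in the play on $L_\gamma$. Let $\cF_\zeta$ contain the function just mentioned and the functions
\[
(\gamma,\xi_1,\dots,\xi_r)\mapsto F^\zeta_\gamma(\{\xi_1,\dots,\xi_r\})\qquad(r<\omega).
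\]
Let $E_\zeta$ be a witness against $\cF_\zeta$ contained in all the earlier ones. If $Y(\gamma,E_\zeta)$ is a legal answer to
$F^\zeta_\gamma$, add this round to the play on $L_\gamma$. Otherwise leave that play unchanged.

Apply Lemma~\ref{common} to get $\gamma\in(\bigcap_{\zeta<\rho}E_\zeta)^*$ with $\cf(\gamma)>\nu$, together with $Z$ and the $X_\zeta$.
For $\zeta\in Z$, the set $Y(\gamma,E_\zeta)$ has size $|L_\gamma|$ and lies inside all earlier answers. Also
$F^\zeta_\gamma\langle Y(\gamma,E_\zeta)\rangle\subs X_\zeta\cap\theta\neq\theta$. So a round was added at every stage in $Z$.
Player~II therefore survives $\rho$ rounds against a winning strategy, a contradiction.

(3) Let $\theta\leq\sigma<\mu$. By (2) with $\rho=\sigma^+$, the cardinal $\tau$ of Lemma~\ref{gamelemma} exists and is less than $\mu$.
As $\sigma$ is arbitrary, that lemma finishes the proof.
\end{proof}

Part (2), together with Lemma~\ref{securelemma} and the remark preceding it, gives the main theorem of~\cite{535} without the assumption
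that $\cf(\mu)$ is uncountable.

\begin{corollary}
\label{finalcor}
Let $\mu$ be singular. Then $\pr_1^\times(\mu^+,\mu^+)$ holds, and hence so do $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ and
$\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$, in each of the following cases:
\begin{enumerate}
\item $\mu$ is not J\'onsson;
\item $\mu$ is not a limit of weakly inaccessible J\'onsson cardinals;
\item $\mu$ is a strong limit, but not a limit of strongly inaccessible J\'onsson cardinals.
\end{enumerate}
In particular, they hold when $\mu$ is $\beth_\omega$ or the least fixed point of the beth function.
\end{corollary}
\begin{proof}
If $\pr_1^\times(\mu^+,\mu^+)$ fails, then some infinite $\theta<\mu$ is not secure, by Lemma~\ref{securelemma}.
Theorem~\ref{structure} excludes all three cases.
\end{proof}

Two natural strengthenings remain unproved. One is $\lambda\nrightarrow[\lambda]^2_\lambda$ for every singular $\mu$, which would show
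that no successor cardinal is J\'onsson. The other is that $\lambda\nrightarrow[\lambda]^2_\lambda$ holds whenever $\lambda$ is not J\'onsson.
On the second, Theorem~\ref{structure} gives the last implication in the following chain, for infinite $\theta<\mu$:
\[
\lambda\rightarrow[\lambda]^{<\omega}_\theta\ \Longrightarrow\ \lambda\rightarrow[\lambda]^2_\theta\ \Longrightarrow\
(\forall\xi<\lambda)\ \lambda\rightarrow[\xi]^{<\omega}_\theta.
\]
Thus the relation for pairs yields the relation for finite sets in every order-type below $\lambda$. The equivalence would
follow if order-type $\lambda$ itself could be reached.

\end{document}
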